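\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathfrak C}
\newcommand{\LS}{\mathrm{LS}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Frobenius splitting implies standard monomial theory}
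\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Seshadri stratification by normal, compatibly Frobenius split subvarieties is balanced and carries a standard monomial theory. The theory is indexed by paths defined in terms of the singularities of the strata. In characteristic zero this applies to stratifications by log canonical centres of log Fano and log Calabi--Yau pairs. A split stratification need not be normal, but it is normal if it is defined over the field with two elements. Conversely, a normal stratification whose boundary poset is a sphere is log Calabi--Yau and split. As an application we obtain standard monomial theory for the Schubert varieties of every Kac--Moody group, without quantum groups and without assuming the path character formula.
\end{abstract}

\maketitle

\section{Introduction}

Seshadri stratifications were introduced by Chiriv\`i, Fang and Littelmann \cite{CFL} in order to explain standard monomial theory geometrically. Such a stratification of a polarized variety $(X,\LL)$ is a family of subvarieties $X_p$ and sections $f_p$, indexed by a poset $A$, such that $f_p$ cuts out the boundary of $X_p$. Successive vanishing orders along the strata define a quasi-valuation on the section ring $R$. Its set of values $\Gamma\subseteq\Q^A$ is a finite union of monoids.

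Every normal projective variety has a Seshadri stratification. The construction of a standard monomial theory compatible with the strata needs two further hypotheses. The stratification has to be \emph{normal}, meaning that the monoids are saturated, and \emph{balanced}, meaning that $\Gamma$ does not depend on an auxiliary total order on $A$. The results of \cite{CFLn} on Gr\"obner bases, Koszul algebras and LS-algebras also start from normality. These hypotheses have been checked for stratifications of Hodge type \cite{CFL}, for toric varieties \cite{CCFL} and for Schubert varieties \cite{CFLs,CFLg,Mu}. For Schubert varieties the proofs rely on quantum groups at roots of unity \cite{L98} or on the path character formula \cite{L94}. This leaves the basic question of which geometric property of $X$ is responsible for a standard monomial theory.

In this article we show that a Frobenius splitting is enough. We assume throughout that the strata are normal varieties. To any Seshadri stratification we attach a set $\LS\subseteq\Q^A$ of \emph{geometric LS-paths} (Definition~\ref{def:LS}). It records which fractional monomials in the $f_p$ can be approximated by rational sections near the strata, and it always contains $\Gamma$. The main result (Theorems~\ref{thm:main} and~\ref{thm:SMT}) is the following.

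\medskip
\emph{If $X$ has a Frobenius splitting compatible with all strata, then $\Gamma=\LS$. The stratification is balanced, every path has a unique standard decomposition, and the standard monomials form a basis of $R$ which is compatible with all strata and satisfies straightening relations.}
\medskip

A subset of this basis restricts to a basis on any compatibly split subscheme (Theorem~\ref{thm:sub}). In characteristic zero the main result holds when the proper strata are log canonical centres of a log canonical pair $(X,\Delta)$ with $-(K_X+\Delta)$ semiample (Corollary~\ref{cor:lc}).

We then turn to normality. A normal stratification is always balanced (Theorem~\ref{thm:SMT}). A split stratification can fail to be normal (Section~\ref{sec:counter}), so normality is not necessary for a standard monomial theory. However, a split stratification defined over $\mathbb F_2$ is normal (Theorem~\ref{thm:F2}). For stratifications with good reduction over $\Z$ this gives normality in every characteristic (Corollary~\ref{cor:Z}). The splitting hypothesis is also necessary in a natural case. If the proper strata form the poset of a homology sphere, then normality forces the boundary of $X$ to be anticanonical and the stratification to be split (Theorem~\ref{thm:converse}).

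These results give a geometric proof of the LS-path character formula and of standard monomial theory for Schubert varieties (Theorem~\ref{thm:Schubert}). The proof works for every generalized Cartan matrix, whereas \cite{L98,CFLs} require a symmetrizable one. They also apply to the stratification of $G/P$ by projected Richardson varieties, and to the Borel orbit closures in any projective embedding of a reductive group.

Frobenius splittings were introduced by Mehta and Ramanathan \cite{MR} as a second approach to Schubert varieties, and several links with standard monomials are known. Littelmann \cite{L98} constructs path vectors as roots of extremal monomials by means of the quantum Frobenius map, which Kumar and Littelmann \cite{KL} relate to the geometric splitting. Our argument is a geometric form of this root extraction. Brion and Lakshmibai \cite{BL} use splittings of Richardson varieties to construct standard monomial bases for weights of classical type. Knutson \cite{Kn} observed that suitable splittings survive Gr\"obner degenerations. The link between splitting and seminormality of monoids goes back to \cite{HR}; see also \cite{BLR}. Blum and Liu \cite{BlL} have constructed valuatively independent bases for log Calabi--Yau pairs.

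Section~\ref{sec:SS} recalls Seshadri stratifications. Section~\ref{sec:LS} introduces geometric LS-paths and derives a standard monomial theory from the equality $\Gamma=\LS$. Section~\ref{sec:Frob} proves this equality for split stratifications. Normality is studied in Section~\ref{sec:normal}, and Section~\ref{sec:ex} contains the examples.

\section{Seshadri stratifications}\label{sec:SS}

The material of this section is due to \cite{CFL,CFLg}. We work with section rings and normal strata, and we include the proofs, which are short in this setting.

\subsection{Definition}

Let $\K$ be an algebraically closed field, $X$ a normal projective variety of dimension $r$ over $\K$, and $\LL$ an ample line bundle. Put $R_m=H^0(X,\LL^m)$ and $R=\bigoplus_{m\ge0}R_m$. A \emph{section} on a subvariety is a global section of some $\LL^m$ on it, and $m$ is its degree. A \emph{rational section} is a rational section of some $\LL^m$, $m\in\Z$. We will use the following consequence of Serre vanishing.

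\begin{itemize}
\item[(E)] Let $Y,Z$ be closed in $X$, and let $s$ be a section of positive degree on $Y$ which vanishes on the set $Y\cap Z$. Then a power of $s$ extends to a section on $X$ which vanishes on $Z$.
\end{itemize}

Let $X_p$, $p\in A$, be finitely many \emph{normal} irreducible closed subvarieties, ordered by inclusion, with $X_{p_{\max}}=X$. Put $\partial X_p=\bigcup_{q<p}X_q$ and $X_p^\circ=X_p\setminus\partial X_p$. Let $f_p$ be a section on $X$ of degree $d_p>0$.

\begin{definition}
These data are a \emph{Seshadri stratification} if $f_q$ vanishes on $X_p$ whenever $q\not\le p$, and the zero set of $f_p$ in $X_p$ is $\partial X_p$.
\end{definition}

It follows that minimal strata are points, and that $X_q$ is a divisor in $X_p$ if $p$ covers $q$. The order of $f_p|_{X_p}$ along this divisor is the \emph{bond} $b_{p,q}$. Each $X_p$ inherits a Seshadri stratification, with poset $A_p=\{q\mid q\le p\}$. For $a=\sum a_pe_p\in\Q^A$ we put $\deg a=\sum a_pd_p$ and $\supp a=\{p\mid a_p\neq0\}$. A subscript $m$ on a subset of $\Q^A$ denotes its part of degree $m$.

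\subsection{Valuations}

Let $\C:p_r>\dots>p_0$ be a maximal chain and $g\ne0$ a rational section of degree $m$. We define $\V_\C(g)\in\Q^\C$ recursively. If $r=0$, then $\V_\C(g)=(m/d_{p_0})e_{p_0}$. Otherwise write the order of $g$ along $X_{p_{r-1}}$ as $c\,b_{p_r,p_{r-1}}$, choose $N\geq1$ with $Nc\in\Z$, and put
\[
\V_\C(g)=c\,e_{p_r}+\frac1N\,\V_{\C\setminus\{p_r\}}\Big(\big(g^N/f_{p_r}^{Nc}\big)\big|_{X_{p_{r-1}}}\Big).
\]
For a rational section on $X_p$, $p\in\C$, we use the part of $\C$ below $p$ and keep the notation $\V_\C$. The map $\V_\C$ is additive on products, $\deg\V_\C(g)=\deg g$, and $\V_\C(f_p)=e_p$ for $p\in\C$. If $g$ is a unit at the generic point of $X_p$, $p\in\C$, then $\V_\C(g)=\V_\C(g|_{X_p})$.

The flag $\C$ defines a valuation ring $\OO_\C\subseteq\K(X)$ of rank $r$, with maximal ideal $\mathfrak m_\C$ and residue field $\K$. The map $\V_\C$ vanishes on $\OO_\C^*$. Hence it is a linear function of the flag valuation and the degree. This function is triangular with positive diagonal entries, so it preserves lexicographic orders. Thus $\V_\C$ is a valuation with one-dimensional leaves, and a rational function $h\neq 0$ lies in $\mathfrak m_\C$ if and only if $\V_\C(h)>0$.

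\subsection{The quasi-valuation}

Fix a linearization $>^t$ of the order of $A$. Order $\Q^A$ lexicographically, reading the coordinates from the largest element of $A$ downwards. For a section $g\ne0$ put
\[
\V(g)=\min_\C\V_\C(g),
\]
and let $\Gamma$ be the set of these values.

\begin{lemma}\label{lem:lead}
Let $g\neq0$ be a section of positive degree and $a=\V(g)$.
\begin{enumerate}
\item The first non-zero coordinate of $\V_\C(g)$ is positive and sits at the smallest $p\in\C$ with $g|_{X_p}\ne0$. The first non-zero coordinate of $a$ sits at the $>^t$-smallest $p\in A$ with $g|_{X_p}\ne0$.
\item We have $a\in\Q^A_{\ge0}$, and $\V_\C(g)=a$ if and only if $\supp a\subseteq\C$.
\item Write $\supp a=\{p_1>\dots>p_k\}$ and $a_i=a_{p_i}$. There are $N\ge1$ with $Na$ integral and sections $u_i$ on $X_{p_i}$ such that
\begin{equation}\label{eq:root}
g^N|_{X_{p_1}}=f_{p_1}^{Na_1}u_1,\qquad u_{i-1}|_{X_{p_i}}=f_{p_i}^{Na_i}u_i\quad(1<i\le k),\qquad u_k\in\K^*.
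\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The statement on $\V_\C$ in (1) follows from the definition. Let $p_1$ be the $>^t$-smallest element with $g|_{X_{p_1}}\neq0$. Then chains through $p_1$ give smaller values than all other chains, which proves the rest of (1).

If $X_{p_1}$ is a point we are done. Otherwise $g$ vanishes on $\partial X_{p_1}$. Let $a_1>0$ be the minimum of $\operatorname{ord}_{X_q}(g|_{X_{p_1}})/b_{p_1,q}$ over all $q$ covered by $p_1$. Then $u_1=g^N/f_{p_1}^{Na_1}$ is regular on the normal variety $X_{p_1}$, and it does not vanish on all of $\partial X_{p_1}$. For every $\C\ni p_1$ we have $\V_\C(g)=a_1e_{p_1}+\V_\C(u_1)/N$. If $u_1$ is constant we stop. Otherwise we repeat the argument for $u_1$ on $X_{p_1}$ and obtain $p_2<p_1$. Continuing in this way, and replacing $N$ by a multiple, we get (2) and (3).
\end{proof}

If $\V(g)=\V(g')=a$, choose $\C\supseteq\supp a$ and $c\in\K$ such that $g-cg'$ is zero or has $\V_\C(g-cg')>a$. In the second case (2) gives $\V(g-cg')>a$. So $\V$ has one-dimensional leaves, and
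\begin{equation}\label{eq:count}
|\Gamma_m|=\dim R_m.
\end{equation}
Part (2) also shows that $\V(gg')\ge\V(g)+\V(g')$, with equality if and only if the two supports lie in a common chain.

For a chain $F$, the set $\Gamma_F=\Gamma\cap\Q^F$ is therefore a monoid containing $\N^F$. It lies in a lattice, so it is a finite union of translates of $\N^F$. The associated graded algebra $G=\operatorname{gr}_\V R=\bigoplus_{a\in\Gamma}G_a$ is reduced and finitely generated. Each $G_a$ is a line. The product $G_aG_b$ is $G_{a+b}$ if $\supp a\cup\supp b$ is a chain, and is zero otherwise.

The stratification is \emph{normal} if $\Gamma_\C=\Z\Gamma_\C\cap\Q^\C_{\ge0}$ for every maximal chain $\C$. It is \emph{balanced} if $\Gamma$ is the same for all linearizations.

\section{LS-paths and standard monomials}\label{sec:LS}

\subsection{Geometric LS-paths}

We now require the equations \eqref{eq:root} only in neighbourhoods of the strata.

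\begin{definition}\label{def:LS}
Let $F=\{p_1>\dots>p_k\}$ be a chain. Let $L_F$ be the set of $a\in\Q^F$ for which \eqref{eq:root} has a solution of the following kind, for some $N\geq 1$ with $Na$ integral. The element $g$ is a rational section on $X_{p_1}$. Each $u_i$ is a rational section on $X_{p_i}$ which is regular and nowhere zero on an open set $U_i\subseteq X_{p_i}$. These open sets satisfy
\[
U_k=X_{p_k},\qquad U_i\supseteq U_{i+1}\cap X^\circ_{p_{i+1}}\quad(i<k).
\]
The set of \emph{geometric LS-paths} is
\[
\LS=\bigsqcup_F\big(L_F\cap\Q^F_{>0}\big),
\]
where $F$ runs over all chains and the empty chain contributes $0$.
\end{definition}

No linearization enters this definition. The first equation says that the $\Q$-divisor $a_1\dv(f_{p_1})$ is principal on $U_1$, and the others are similar conditions on the lower strata. Proposition~\ref{prop:cells} shows how the classical integrality conditions arise.

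Multiplying solutions and intersecting open sets shows that $L_F$ is a group. For a solution $g$ and a maximal chain $\C\supseteq F$ we have $\V_\C(g)=a$, so $L_F$ is discrete.

\begin{proposition}\label{prop:LS}
The following hold for every linearization.
\begin{enumerate}
\item If $\C$ is a maximal chain, then $L_\C$ is the value group of $\V_\C$.
\item We have $\Gamma\subseteq\LS$, and $L_F=\Z\Gamma_F$ for every chain $F$.
\item If $a\in\LS$, then $na\in\Gamma$ for all sufficiently large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Number $\C$ as $p_1>\dots>p_k$. If $a=\V_\C(g)$, the definition of $\V_\C$ gives rational sections $u_i$ satisfying \eqref{eq:root}, each a unit at the generic point of the next stratum. Let $Z_1$ be the support of $\dv u_1$. Let $Z_{i+1}$ be the union of the support of $\dv u_{i+1}$ and the closure of $Z_i\cap X^\circ_{p_{i+1}}$. By induction $Z_i$ is a proper closed subset of $X_{p_i}$ which does not contain the divisor $X_{p_{i+1}}$. The complements $U_i$ of the $Z_i$ are as required.

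(2) To see that $\Gamma\subseteq\LS$, take $U_i=\{u_i\neq0\}$ in Lemma~\ref{lem:lead}(3). Put $e_F=\sum_{p\in F}e_p$. Then $\Gamma_F+e_F\subseteq L_F$, so $\Z^F\subseteq\Z\Gamma_F\subseteq L_F$. It remains to show that for $a\in L_F$ the coset $a+\Z^F$ meets $\Gamma$.

Let $g,u_i,U_i$ be a solution for $a$. By descending induction we choose sections $t_i$ and $s_i=f_{p_i}t_i$ on $X_{p_i}$, such that $t_k=1$, the section $t_i$ vanishes outside $U_i$, and $t_i|_{X_{p_{i+1}}}=s_{i+1}^{n_i}$ for some $n_i\ge1$. This is possible by (E), since $\{s_{i+1}\ne0\}\subseteq U_{i+1}\cap X^\circ_{p_{i+1}}\subseteq U_i$. Put $c_i=n_1\cdots n_{i-1}$. Then
\[
g'=gs_1^M,\qquad u_i'=u_it_i^{NMc_i},\qquad a_i'=a_i+Mc_i
\]
also satisfy \eqref{eq:root}. For large $M$ all $a'_i$ are positive and all $u_i'$ are regular. Then $g'$ is regular, because $X_{p_1}$ is normal. Its degree is large, so it extends to a section on $X$, again denoted by $g'$.

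We claim that $h=g'\prod_{p\in F}f_p$ has $\V(h)=a'+e_F$. This is the value of $\V_\C(h)$ if $\C\supseteq F$. Otherwise let $i$ be the first index with $p_i\notin\C$, and put $u_0'=g'^N$. Then
\[
\V_\C(h)=\sum_{j<i}(a_j'+1)e_{p_j}+\frac1N\V_\C(u'_{i-1})+\sum_{j\ge i}\V_\C(f_{p_j}).
\]
By Lemma~\ref{lem:lead}(1), all terms are $\geq0$ in the lexicographic order, and the first non-zero coordinate of $\V_\C(f_{p_i})$ sits at an element $p>p_i$. Hence $\V_\C(h)>a'+e_F$, which proves the claim.

(3) Let $F=\supp a$. Choose representatives in $\Gamma_F$ for the finitely many classes of $L_F/\Z^F$. For large $n$, the vector $na$ is the sum of one of them and an element of $\N^F$.
\end{proof}

Let $a\in\Q^A_{\ge0}$ be supported on a chain. We call $a'$ an \emph{initial part} of $a$ if $a'$ and $a''=a-a'$ have non-negative coordinates and $p\ge q$ for all $p\in\supp a'$, $q\in\supp a''$. An initial part is determined by its degree. Of two initial parts of $a$, the one of smaller degree is an initial part of the other.

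\begin{lemma}\label{lem:tail}
If $a,a'\in\LS$ and $a'$ is an initial part of $a$, then $a-a'\in\LS$.
\end{lemma}

\begin{proof}
We may assume $a'\neq0,a$. Write $\supp a=\{p_1>\dots>p_k\}$ and $\supp a'=\{p_1,\dots,p_j\}$, so that $a_i=a_i'$ for $i<j$. Take solutions $g,u_i$ and $g',u_i'$ with the same $N$. If $j>1$, then $(g/g')^N=u_1/u_1'$. Since $X_{p_1}$ is normal, $g/g'$ is a unit at the generic point of $X_{p_2}$, and we restrict it to $X_{p_2}$. After $j-1$ such steps we have a rational section $h$ on $X_{p_j}$ with
\[
h^N=f_{p_j}^{N(a_j-a_j')}u_j/u_j',\qquad u'_j\in\K^*.
\]
If $a_j>a_j'$, then $h$ and the $u_i/u_j'$, $i\ge j$, are a solution for $a-a'$. If $a_j=a_j'$, we first restrict $h$ once more, to $X_{p_{j+1}}$.
\end{proof}

\subsection{Seminormal stratifications}

\begin{definition}
A Seshadri stratification is \emph{seminormal} if $\Gamma=\LS$.
\end{definition}

By \eqref{eq:count} and Proposition~\ref{prop:LS}(2), this is equivalent to $\dim R_m=|\LS_m|$ for all $m$. So the condition does not depend on the linearization.

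A path $a\ne0$ is \emph{indecomposable} if its only initial parts in $\LS$ are $0$ and $a$. A \emph{standard decomposition} is an expression $a=a^{(1)}+\dots+a^{(s)}$ with indecomposable summands such that $\min\supp a^{(i)}\ge\max\supp a^{(i+1)}$.

\begin{theorem}\label{thm:SMT}
A normal stratification is seminormal, and a seminormal stratification is balanced. For a seminormal stratification the following hold.
\begin{enumerate}
\item Every $a\in\LS$ has a unique standard decomposition $a=a^{(1)}+\dots+a^{(s)}$.
\item There are sections $\theta_a$, $a\in\LS$, with $\V(\theta_a)=a$ for all linearizations. The \emph{standard monomials} $x_a=\theta_{a^{(1)}}\cdots\theta_{a^{(s)}}$, $a\in\LS$, form a basis of $R$.
\item If $x_c$ occurs in the expansion of $x_ax_b$, then $c\ge a+b$ for all linearizations. The term with $c=a+b$ occurs if and only if $\supp a\cup\supp b$ is a chain.
\item The $x_a$ with $\supp a\subseteq A_p$ restrict to a basis of the section ring of $X_p$. The other standard monomials vanish on $X_p$.
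\item If a torus acts on $(X,\LL)$, preserves the strata, and has $f_p$ as an eigenvector of weight $\mu_p$, then the character of $R_m$ is $\sum_{a\in\LS_m}e^{\sum_p a_p\mu_p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the stratification is normal, then $L_F\cap\Q^F_{>0}\subseteq\Z\Gamma_\C\cap\Q^\C_{\ge0}\subseteq\Gamma$ for $\C\supseteq F$. A seminormal stratification is balanced because $\LS$ does not depend on the linearization.

(1) List the initial parts of $a$ which lie in $\LS$ by increasing degree. By Lemma~\ref{lem:tail} the consecutive differences lie in $\LS$. They are indecomposable, since $\Gamma_{\supp a}$ is a monoid and the list is complete. This gives a standard decomposition. Conversely, the partial sums of any standard decomposition occur in the list. By Lemma~\ref{lem:tail} and indecomposability, they omit no member of it.

(2) The first assertion is \cite[Theorem 2.17]{CFLg}; here is a short proof. For $b\in\LS_m$ choose $\C\supseteq\supp b$ and a linear form $\lambda_b$ on $R_m$ which is zero where $\V_\C>b$ and non-zero where $\V_\C=b$. For any linearization, $\V(g)=a$ implies $\lambda_a(g)\ne0$ and $\lambda_b(g)=0$ for $b<a$. So the $\lambda_b$ form a basis of $R_m^*$. Let $(\theta_a)$ be the dual basis. If $\V(\theta_a)=b$, then $\lambda_b(\theta_a)\ne0$, so $b=a$. It follows that $\V(x_a)=a$ for all linearizations. By \eqref{eq:count} the $x_a$ form a basis.

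(3) The value of $\V$ on a linear combination of standard monomials is the smallest index that occurs. Apply this to $x_ax_b$.

(4) Choose a linearization in which the elements of $A_p$ are smaller than all others. By Lemma~\ref{lem:lead}(1), $g|_{X_p}\ne0$ if and only if $\supp\V(g)\subseteq A_p$. This gives the vanishing and the linear independence. The paths supported in $A_p$ are the geometric LS-paths of $X_p$. In degree $m$ there are at least $\dim H^0(X_p,\LL^m)$ of them, so the restrictions span.

(5) The quasi-valuation is invariant under the torus. By \eqref{eq:root}, an eigenvector $g$ with $\V(g)=a$ has weight $\sum a_p\mu_p$.
\end{proof}

\section{Frobenius splittings}\label{sec:Frob}

\subsection{Extracting roots}

Suppose that $\K$ has characteristic $\ell>0$. A \emph{Frobenius splitting} of $X$ is an additive map $\varphi:\OO_X\to\OO_X$ with $\varphi(g^\ell h)=g\varphi(h)$ and $\varphi(1)=1$. It is \emph{compatible} with a closed subscheme if it preserves its ideal sheaf. It extends to rational sections by $\varphi(hs^{\ell m})=\varphi(h)s^m$, where $s$ is any non-zero rational section of $\LL$. We put $\varphi=0$ in degrees not divisible by $\ell$. This defines a splitting of $R$.

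\begin{definition}
In positive characteristic, a Seshadri stratification is \emph{split} if some Frobenius splitting of $X$ is compatible with all strata. In characteristic zero, it is \emph{split} if it has a model over a finitely generated subring of $\K$ whose geometric fibres over a dense set of closed points are split.
\end{definition}

\begin{lemma}\label{lem:root}
Let $\varphi$ be compatible with all strata, and let $g\neq0$ be a section.
\begin{enumerate}
\item If $\varphi(g)\neq 0$, then $\V_\C(\varphi(g))\ge\V_\C(g)/\ell$ for every maximal chain $\C$.
\item If $\V(g)=\ell a$ with $a\in L_\C$ for some maximal chain $\C$, then $\varphi(g)\neq0$ and $\V(\varphi(g))=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the divisor in the flag $\C$. The ideal $\mathfrak m_\C$ consists of the elements of $\OO_{X,Y}$ whose restriction to $Y$ lies in the corresponding ideal for the shorter flag. The map $\varphi$ preserves $\OO_{X,Y}$ and induces a splitting of $Y$ compatible with its strata. By induction, $\varphi(\mathfrak m_\C)\subseteq\mathfrak m_\C$.

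(1) Put $h=\varphi(g)$. If $\ell\V_\C(h)<\V_\C(g)$, then $g/h^\ell\in\mathfrak m_\C$. This is impossible, since $\varphi(g/h^\ell)=1$.

(2) We have $\V_\C(g)=\ell a$ by Lemma~\ref{lem:lead}. Choose a rational section $h$ with $\V_\C(h)=a$. Then $g/h^\ell\in c^\ell+\mathfrak m_\C$ for some $c\in\K^*$. Hence $\varphi(g)/h\in c+\mathfrak m_\C$, and $\V_\C(\varphi(g))=a$. By (1), no other chain gives a smaller value.
\end{proof}

\begin{theorem}\label{thm:main}
A split Seshadri stratification is seminormal. In particular it is balanced, and all conclusions of Theorem~\ref{thm:SMT} hold.
\end{theorem}

\begin{proof}
Suppose first that the characteristic is $\ell>0$, and let $a\in\LS$. By Proposition~\ref{prop:LS}, $a\in L_\C$ for some $\C$, and for large $e$ there is a section $g$ with $\V(g)=\ell^ea$. Applying Lemma~\ref{lem:root}(2) $e$ times gives $\V(\varphi^e(g))=a$.

In characteristic zero, choose solutions as in Definition~\ref{def:LS} for finitely many generators of each $L_F$. Enlarge the base ring of the model so that they are defined over it. There is then a split geometric fibre $X'$, at a point where the model is flat, on which they are still solutions. Thus $\LS(X)\subseteq\LS(X')$. For $m\ge1$ the higher cohomology of $\LL^m$ vanishes on $X'$ \cite[Theorem 1.2.8]{BK}, so $X$ and $X'$ have the same Hilbert function. Therefore
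\[
\dim R_m\le|\LS(X)_m|\le|\LS(X')_m|=\dim H^0(X',\LL^m)=\dim R_m.\qedhere
\]
\end{proof}

\subsection{Compatibly split subschemes}

The subscheme in the next theorem may be reducible or non-normal, and it need not be a union of strata.

\begin{theorem}\label{thm:sub}
Let $\varphi$ be compatible with all strata and with a non-empty closed subscheme $Y\subseteq X$. There is a subcomplex $\Delta_Y$ of the complex of chains in $A$ such that, for every $m\ge1$, the standard monomials $x_a$ with $a\in\LS_m$ and $\supp a\in\Delta_Y$ restrict to a basis of $H^0(Y,\LL^m)$.
\end{theorem}

\begin{proof}
Let $J\subseteq R$ be the ideal of $Y$, and let $\V(J)$ be the set of values of its non-zero homogeneous elements. The $x_a$ with $a\notin\V(J)$ form a basis of $R/J$, and $R_m/J_m=H^0(Y,\LL^m)$ by \cite[Theorem 1.2.8]{BK}. It suffices to show that if $b=\V(g)$ with $g\in J$, then $\V(J)$ contains every $a\in\LS$ with $\supp a\supseteq\supp b$.

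For large $e$ we have $c=\ell^ea-b\in\LS$. Then $\V(gx_c)=\ell^ea$. So $\varphi^e(gx_c)$ lies in $J$ and has value $a$.
\end{proof}

\subsection{Log Fano and log Calabi--Yau pairs}

Let $\Omega\neq0$ be a rational section of $\omega_X^{\otimes n}$ with a pole of order exactly $n$ along a prime divisor $Y$. At a general point of $Y=\{y_1=0\}$ write $\Omega=h\,(y_1^{-1}dy_1\wedge\dots\wedge dy_r)^{\otimes n}$. Then $\Res_Y\Omega=h|_Y(dy_2\wedge\dots\wedge dy_r)^{\otimes n}$.

We call $\Omega$ \emph{adapted} if it has no zeros on the smooth locus of $X$ and, along every maximal chain, $\Omega$ and its successive residues have a pole of order exactly $n$ along the next stratum. The following is a variant of the criteria in \cite{MR,LMP}.

\begin{proposition}\label{prop:form}
If there is an adapted form with $n\neq0$ in $\K$, then the stratification is split.
\end{proposition}

\begin{proof}
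An adapted form in characteristic zero stays adapted on a general fibre of a model. So we may assume that the characteristic is $\ell>0$. Choose $Q=\ell^e\equiv1\pmod n$ with $e\geq1$. Then $\Omega^{(1-Q)/n}$ is a regular section of $\omega^{1-Q}$ on the smooth locus. By duality for the Frobenius morphism \cite[\S1.3]{BK} and normality, it defines an additive map $\psi:\OO_X\to\OO_X$ with $\psi(g^Qh)=g\psi(h)$. If the section is $w\,(dy_1\wedge\dots\wedge dy_r)^{1-Q}$ in local coordinates, then $\psi(h)=\operatorname{Tr}(wh)$. Here $\operatorname{Tr}$ sends $\prod y_i^{Qj_i+Q-1}$ to $\prod y_i^{j_i}$ and kills all other monomials.

At a general point of a divisorial stratum $Y=\{y_1=0\}$, the function $w$ is $y_1^{Q-1}$ times a unit. Hence $\psi$ preserves the ideal of $Y$, and it induces on $Y$ the map attached to $\Res_Y\Omega$. By induction $\psi$ preserves the ideals of all strata, and it induces a non-zero map on a minimal stratum. So the constant $\psi(1)$ is not zero, and $h\mapsto\psi(h^{Q/\ell})/\psi(1)$ is a compatible splitting.
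\end{proof}

\begin{corollary}\label{cor:lc}
Let $\K$ have characteristic zero. Let $(X,\Delta)$ be a log canonical pair, where $\Delta$ is an effective $\Q$-divisor and $-(K_X+\Delta)$ is semiample. A Seshadri stratification whose proper strata are log canonical centres of $(X,\Delta)$ is split, hence seminormal.
\end{corollary}

\begin{proof}
After adding to $\Delta$ a general $\Q$-divisor equivalent to $-(K_X+\Delta)$, we may assume $n(K_X+\Delta)\sim0$ with $n$ even. Choose $\Omega$ with divisor $-n\Delta$. A divisorial stratum $Y$ has coefficient $1$ in $\Delta$. By adjunction \cite[\S4.1]{Ko}, $\Res_Y\Omega$ has divisor $-n\Delta_Y$, where $\Delta_Y$ is effective and $(Y,\Delta_Y)$ is log canonical.

Suppose a stratum $Z\subsetneq Y$ is not a log canonical centre of $(Y,\Delta_Y)$. Near the generic point of $Z$ choose an effective Cartier divisor $H\supseteq Z$ which contains neither $Y$ nor any such centre. Then $(Y,\Delta_Y+\varepsilon H|_Y)$ is log canonical there for small $\varepsilon>0$. By inversion of adjunction \cite{Ka}, so is $(X,\Delta+\varepsilon H)$. This is impossible, since $Z$ is a log canonical centre of $(X,\Delta)$. So the hypotheses pass to $(Y,\Delta_Y)$, and by induction $\Omega$ is adapted.
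\end{proof}

\section{Normality}\label{sec:normal}

\subsection{The semi-toric degeneration}

\begin{lemma}\label{lem:Rees}
There is a finitely generated normal $\K[t]$-subalgebra $B\subseteq R[t,t^{-1}]$ with $B[t^{-1}]=R[t,t^{-1}]$ and $B/tB\cong G$. If the stratification is split and the characteristic is positive, $B$ can be chosen to have a Frobenius splitting compatible with $tB$.
\end{lemma}

\begin{proof}
Choose sections $g_1,\dots,g_n$ whose classes generate $G$. Give the monomials $y^\alpha\in\K[y_1,\dots,y_n]$ and $g^\alpha$ the weight $\sum\alpha_i\V(g_i)$. By subtracting leading terms, we can write any section $h$ as a combination of monomials of the same degree and of weight $\ge\V(h)$.

The kernel of $\K[y]\to G$ has finitely many generators $\rho$ which are homogeneous for the weight. Write each $\rho(g)$ as a combination of monomials of weight larger than that of $\rho$. In the split case, consider also the $\alpha$ with all $\alpha_i<\ell$. By Lemma~\ref{lem:root}(1), we can write $\varphi(g^\alpha)$ using monomials whose weight is at least $1/\ell$ times the weight of $y^\alpha$. Choose a linear form $w$ on $\Q^A$, integral on all weights, which preserves these finitely many inequalities and keeps strict ones strict.

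Let $R^j$ be the span of the monomials on whose weight $w$ is at least $j$, and put $B=\bigoplus_{j\in\Z}R^jt^{-j}$. The relations $\rho$ hold in $B/tB$, so this ring is a quotient of $G$. Both have the Hilbert function of $R$, so they are equal. The ring $B$ is normal because $B[t^{-1}]$ is normal and $B/tB$ is reduced.

The identity $\varphi(g^{\ell\beta+\alpha})=g^\beta\varphi(g^\alpha)$ gives $\varphi(R^j)\subseteq R^{\lceil j/\ell\rceil}$. Send $ht^{-j}$ to $\varphi(h)t^{-j/\ell}$ if $\ell$ divides $j$, and to $0$ otherwise. This splitting preserves $B$ and $tB=\bigoplus_j R^{j+1}t^{-j}$.
\end{proof}

The classes of the $f_p$ generate a copy of the Stanley--Reisner ring $\K[A]$ in $G$, and $G$ is finite over it. The next proof follows an argument of Fedder \cite{Fe}; compare \cite{CV}.

\begin{proposition}\label{prop:depth}
Let the stratification be split, in characteristic $\ell>0$. If $R$ satisfies Serre's condition $(S_k)$, then so does $G$. In particular $G$ always satisfies $(S_2)$. If $R$ is Cohen--Macaulay, then so are $G$ and the poset $A$.
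\end{proposition}

\begin{proof}
We show that $\depth B_{\mathfrak n}\ge\min(k+1,\hgt\mathfrak n)$ for all primes $\mathfrak n\ni t$. Let $\mathfrak n$ be a minimal counterexample and $i=\depth B_{\mathfrak n}$. For $\mathfrak p\subsetneq\mathfrak n$ we have $\depth B_{\mathfrak p}\ge\min(k,\hgt\mathfrak p)$, and hence $\depth B_{\mathfrak p}+\hgt(\mathfrak n/\mathfrak p)>i$. By Grothendieck's finiteness theorem, $H^i_{\mathfrak n}(B_{\mathfrak n})$ has finite length.

The module $H^{i-1}_{\mathfrak n}(G_{\mathfrak n})$ is non-zero, and the connecting map $\delta$ embeds it in $H^i_{\mathfrak n}(B_{\mathfrak n})$. The Frobenius actions satisfy $\delta\circ\mathrm{Fr}^e=t^{\ell^e-1}\mathrm{Fr}^e\circ\delta$, and the right side is zero for large $e$. But $\mathrm{Fr}$ is injective on $H^{i-1}_{\mathfrak n}(G_{\mathfrak n})$, since $G$ is split. This is a contradiction.

The ring $R$ is normal, so it satisfies $(S_2)$. The statement on $A$ holds because $\K[A]$ is a direct summand of the $\K[A]$-module $G$, with complement $\bigoplus_{a\notin\Z^A}G_a$.
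\end{proof}

The scheme $\Spec G$ is a disjoint union of tori $\Spec\K[L_F]$, one for each chain $F$. Its components are the toric varieties $\Spec\K[\Gamma_\C]$. A \emph{wall} is a chain $W$ with $r$ elements. It defines the prime $\mathfrak p_W=\bigoplus_{\supp a\not\subseteq W}G_a$ of height one. For a maximal chain $\C\supseteq W$, let $i_{\C,W}$ be the index of $L_W$ in $L_\C\cap\Q^W$.

\begin{lemma}\label{lem:wall}
Let the stratification be split, in characteristic $\ell>0$. For every wall $W$ we have $\sum_{\C\supseteq W}i_{\C,W}\le2$, and each $i_{\C,W}$ is prime to $\ell$.
\end{lemma}

\begin{proof}
The splitting of $B$ corresponds to a $\Q$-divisor $\Delta\ge\dv t$ on $\Spec B$ with $(\ell-1)(K+\Delta)\sim0$. The pair $(\Spec B,\Delta)$ is $F$-pure, hence log canonical \cite[Theorem 3.3]{HW}. On a log canonical surface germ, the part of the boundary with coefficient one is regular or has a node \cite[Theorem 2.31]{Ko}. So $G_{\mathfrak p_W}$ has multiplicity at most $2$. The normalization of the component of $\C$ has a prime over $\mathfrak p_W$ of residue degree $i_{\C,W}$. The sum of these degrees is at most the multiplicity.

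Suppose $a\in L_\C\cap\Q^W$ and $\ell a\in L_W$. After adding an element of $\Z^W$ we may assume $a\in\Q^W_{>0}$. Then $\ell a\in\Gamma$ by Theorem~\ref{thm:main}, so $a\in\Gamma$ by Lemma~\ref{lem:root}(2). Thus $a\in L_W$.
\end{proof}

\subsection{The field with two elements}

\begin{theorem}\label{thm:F2}
Let $\K$ have characteristic $2$, and let $X$, $\LL$ and all $X_p$, $f_p$ be defined over $\mathbb F_2$. If the stratification is split, then it is normal.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:wall}, all indices $i_{\C,W}$ equal $1$. The filtration given by $\V$ is defined over $\mathbb F_2$. Each line $G_b$ therefore has exactly one non-zero $\mathbb F_2$-rational vector $z^b$. It follows that
\begin{equation}\label{eq:untwisted}
z^bz^c=z^{b+c}\quad\text{whenever $\supp b\cup\supp c$ is a chain.}
\end{equation}
The rest of the proof uses only these two facts, Theorem~\ref{thm:main} and Proposition~\ref{prop:depth}.

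Let $a\in L_\C\cap\Q^\C_{\ge0}$ and $F=\supp a$. Let $\mathcal S$ be the set of maximal chains which can be reached from $\C$ by crossing walls that contain $F$. If $a\in L_{\C'}$ and $F\subseteq W\subseteq\C'\cap\C''$ for a wall $W$, then $a\in L_W\subseteq L_{\C''}$. Hence $a\in L_{\C'}$ for all $\C'\in\mathcal S$. Let $\xi$ be the rational function on $\Spec G$ which is the Laurent monomial $z^a$ on the components in $\mathcal S$ and zero on the others.

We claim that $\xi$ is regular in codimension one. It is regular on the open tori, so we only have to consider the primes $\mathfrak p_W$. Put $e_W=\sum_{p\in W}e_p$. The element $z^{e_W}$ is not in $\mathfrak p_W$, and it vanishes on the components whose chain does not contain $W$. There are three cases.
\begin{itemize}
\item No chain in $\mathcal S$ contains $W$. Then $z^{e_W}\xi=0$.
\item Some chain in $\mathcal S$ contains $W$, and $F\subseteq W$. Then all maximal chains containing $W$ lie in $\mathcal S$, and $a+e_W\in L_W\cap\Q^W_{>0}\subseteq\Gamma$.
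\item Some chain in $\mathcal S$ contains $W$, and $F\not\subseteq W$. Then this chain is $\C'=W\cup F$, and $a+e_W\in L_{\C'}\cap\Q^{\C'}_{>0}\subseteq\Gamma$.
\end{itemize}
In the last two cases \eqref{eq:untwisted} gives $z^{e_W}\xi=z^{a+e_W}$. This proves the claim. Since $G$ satisfies $(S_2)$, we get $\xi\in G$. Restricting to the component of $\C$ shows that $a\in\Gamma_\C$.
\end{proof}

\begin{corollary}\label{cor:Z}
Let $X$, $\LL$, $X_p$, $f_p$ be defined over $\Z$, with all $X_p$ flat and projective. Assume that every geometric fibre is a split Seshadri stratification with poset $A$. Assume also that $X_q^\circ$ and the open subscheme $X_p^\circ\cup X_q^\circ$ of $X_p$ are smooth over $\Z$ whenever $p$ covers $q$. Then the stratifications of all geometric fibres are normal, with the same $\Gamma$.
\end{corollary}

\begin{proof}
All fibres have the same Hilbert function. For each of them $\Gamma\subseteq\bigcup_\C(L_\C\cap\Q^\C_{\ge0})$, with equality in characteristic $2$. By \eqref{eq:count} it suffices to show that $L_\C$ does not depend on the fibre.

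Let $\C:p_r>\dots>p_0$, let $a\in\Q^\C$ have degree $m\in\Z$, and let $Na$ be integral. Start with $M_r=\LL^m$ on $X^\circ_{p_r}$ and the identity $\iota_r:M_r^N\to\LL^{Nm}$. Suppose we have a line bundle $M_k$ on $X^\circ_{p_k}$ and an isomorphism $\iota_k$ of $M_k^N$ with a power of $\LL$. Try to extend $M_k$ to $X^\circ_{p_k}\cup X^\circ_{p_{k-1}}$ so that $f_{p_k}^{-Na_{p_k}}\iota_k$ extends to an isomorphism. Such an extension is unique, and its restriction defines $M_{k-1}$ and $\iota_{k-1}$.

Over a field, $\V_\C(g)=a$ says that all these extensions exist and that $g$ and its successive restrictions generate them at the generic point of the next stratum. Such generators can be lifted, so $a\in L_\C$ if and only if every step is possible. By smoothness, some extension of $M_k$ always exists over $\Z$. The step is possible if and only if $N$ divides the order of $f_{p_k}^{-Na_{p_k}}\iota_k$ along $X^\circ_{p_{k-1}}$ for this extension. This order is the same over $\Z$ and on all fibres.
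\end{proof}

\subsection{A converse}

A simplicial complex is a \emph{homology sphere} if the link of every face, including the empty one, has the homology over $\K$ of a sphere of its dimension.

\begin{theorem}\label{thm:converse}
Assume that the stratification is normal and that the chains in $A\setminus\{p_{\max}\}$ form a homology sphere. Then $K_X+\partial X\sim0$, and the form with divisor $-\partial X$ is adapted. In particular the stratification is split.
\end{theorem}

\begin{proof}
The hypotheses pass to every $X_p$, by Theorem~\ref{thm:SMT}(4) and because $A_p\setminus\{p\}$ is a link. We use induction on $r$ and assume $r\ge1$. Let $I\subseteq R$ be the ideal of $\partial X$. It has as basis the $x_a$ with $p_{\max}\in\supp a$.

By normality, $G$ is the direct sum of the modules $\K[A]G_c$, where $c\in\Gamma$ has all coordinates less than $1$. Such a module is the Stanley--Reisner ring of the star of $\supp c$. By Reisner's criterion it is Cohen--Macaulay of dimension $r+1$. Likewise $\operatorname{gr}(R/I)$ is Cohen--Macaulay of dimension $r$. The construction in Lemma~\ref{lem:Rees} exhibits these rings as Gr\"obner degenerations of $R$ and $R/I$. So $R$ and $R/I$ are Cohen--Macaulay, and $I$ is a maximal Cohen--Macaulay module. By \cite[Theorem 4.4.5]{BH}, the module
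\[
M=\operatorname{Hom}_R(I,\omega_R)=\bigoplus_mH^0\big(X,\omega_X(\partial X)\otimes\LL^m\big)
\]
has Hilbert series $H_M(z)=(-1)^{r+1}H_I(1/z)$.

Let $H_F(z)$ be the degree generating function of $L_F\cap\Q^F_{>0}$. By normality, $L_F\cap\Q^{F'}=L_{F'}$ for $F'\subseteq F$. Reciprocity for simplicial cones then gives $H_F(1/z)=(-1)^{|F|}\sum_{F'\subseteq F}H_{F'}(z)$. The sum of $(-1)^{|F|}$ over the chains containing $F'\cup\{p_{\max}\}$ is $(-1)^{r+1}$, because the link is a homology sphere. Hence $H_M=\sum_{F'}H_{F'}=H_R$. So $M$ has a non-zero element $\Omega$ of degree $0$, and $M=R\Omega$. This means that $\dv\Omega=-\partial X$.

Let $Y$ be a component of $\partial X$. Since $X$ is Cohen--Macaulay, $\omega_X(\partial X)$ maps onto $\omega_{\partial X}$. So the residue of $\Omega$ generates $\omega_{\partial X}$. The sheaf $\omega_Y$ is the subsheaf annihilated by the ideal of $Y$. Its local sections are thus of the form $h\Res_Y\Omega$, with $h$ vanishing on the other components of $\partial X$. Every divisorial stratum of $Y$ lies on another component, by the assumption on $A$. Therefore $\dv(\Res_Y\Omega)\le-\partial Y$. By induction $Y$ has an adapted form $\Omega_Y$ with divisor $-\partial Y$. The rational function $\Res_Y\Omega/\Omega_Y$ has no zeros, so it is constant. Hence $\Omega$ is adapted, and Proposition~\ref{prop:form} applies.
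\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Schubert varieties}

For any $p>q$, let $b_{p,q}$ be the largest integer $b$ such that $\frac1b\dv(f_p|_{X_p})$ is a Cartier divisor at the generic point of $X_q$. For a covering relation this is the bond.

\begin{proposition}\label{prop:cells}
Assume that all $d_p=1$, and that the $X_p^\circ$ are affine spaces and are the orbits of a connected algebraic group acting on $X$. Then, for $F=\{p_1>\dots>p_k\}$,
\[
L_F=\big\{a\in\Q^F\ \big|\ b_{p_i,p_{i+1}}(a_1+\dots+a_i)\in\Z\text{ for }i<k,\quad a_1+\dots+a_k\in\Z\big\}.
\]
\end{proposition}

\begin{proof}
The right side is generated by $e_{p_k}$ and the vectors $(e_p-e_q)/b$, where $p=p_i$, $q=p_{i+1}$ and $b=b_{p,q}$. The $\Q$-divisor $D=\frac1b\dv(f_p|_{X_p})$ is invariant, so it is Cartier along all of $X_q^\circ$. Its line bundle is trivial on $X_q^\circ$, which is closed in the affine variety $X_p\cap\{f_q\neq0\}$. Lifting a generator gives an equation $h$ of $D$ on a neighbourhood of $X_q^\circ$. Then $u=h^b/f_p$ is a unit there, and $uf_q$ is constant on the affine space $X_q^\circ$. Thus $(e_p-e_q)/b\in L_{\{p,q\}}\subseteq L_F$.

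Conversely, let $a\in L_F$. If $k=1$, then $a_1=\deg g\in\Z$. If $k>1$, then $a_1\dv(f_{p_1}|_{X_{p_1}})$ is Cartier at the generic point of $X_{p_2}$, so $b_{p_1,p_2}a_1\in\Z$. After subtracting a multiple of the first generator we have $a_1=0$. Then $g$ restricts to $X_{p_2}$, so $a\in L_{F\setminus\{p_1\}}$. We conclude by induction.
\end{proof}

Consider an arbitrary generalized Cartan matrix, a dominant integral weight $\lambda$, and a Schubert variety $X(\tau)$ with its ample line bundle $\LL_\lambda$. Here $\tau$ is an element of the Weyl group modulo the stabilizer of $\lambda$. We use the following facts, due to Mathieu \cite{Ma1,Ma2} in this generality. Schubert varieties are normal and defined over the prime field. In positive characteristic they are split compatibly with their Schubert subvarieties. The dimension of $H^0(X(\tau),\LL_\lambda^m)$ does not depend on the field.

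The subvarieties $X(\sigma)$, $\sigma\le\tau$, and the extremal weight sections form a Seshadri stratification. By Chevalley's formula, the bond of a covering $\sigma>s_\beta\sigma$ is $|\langle\sigma\lambda,\beta^\vee\rangle|$. The Lakshmibai--Seshadri paths of \cite{L94}, written as vectors as in \cite{CFLn}, are the non-negative points of the lattices that Proposition~\ref{prop:cells} attaches to the maximal chains.

\begin{theorem}\label{thm:Schubert}
For every generalized Cartan matrix and in every characteristic, this stratification of $X(\tau)$ is normal and balanced, and $\Gamma$ is the set of Lakshmibai--Seshadri paths on $\{\sigma\mid\sigma\le\tau\}$. In particular Theorem~\ref{thm:SMT} gives a standard monomial basis compatible with all Schubert subvarieties, and the path formula for the character of $H^0(X(\tau),\LL_\lambda^m)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cells}, the set $\bigcup_\C(L_\C\cap\Q^\C_{\ge0})$ is the set of Lakshmibai--Seshadri paths, over any field. It contains $\Gamma$. In characteristic $2$ it equals $\Gamma$ by Theorem~\ref{thm:F2}. By \eqref{eq:count}, equality then holds in every characteristic.
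\end{proof}

\subsection{Projected Richardson varieties and group embeddings}

Suppose we are given normal subvarieties $X_p$, including $X$, such that the intersection of any two is a union of members of the family. Suppose each $\partial X_p$ is the zero set of a section of positive degree on $X_p$. Applying (E) with $Z=\bigcup_{q\not\ge p}X_q$, we can extend powers of these sections to obtain a Seshadri stratification. In the following two cases it is split in positive characteristic, and hence in characteristic zero. So Theorem~\ref{thm:main} applies, for every ample $\LL$. Let $\mathbf G$ be a connected reductive group, and let $\mathbf B\subseteq\mathbf P$ be a Borel and a parabolic subgroup.

First let $\pi:\mathbf G/\mathbf B\to X=\mathbf G/\mathbf P$, with $\mathbf G$ semisimple and simply connected, and let $\LL=\LL_\lambda$. The strata are the images $\Pi$ of the Richardson varieties $R_{u,w}$, where $u\le w$ and $w$ is minimal in its coset. For Grassmannians these are the positroid varieties. By \cite{KLS} they are normal and compatibly split, the map $R_{u,w}\to\Pi$ is birational, and the images of the open Richardson varieties stratify $X$. Let $p_{w,\mu}$ be the extremal section of $\LL_\mu$ attached to $w$, and let $\rho$ be the sum of the fundamental weights. On $X(w)$, both $p_{w,\lambda}$ and $p_{w,\rho}$ vanish exactly off the open cell. So for large $M$, the section $p_{w,\lambda}^Mp_{u,\rho}/p_{w,\rho}$ of $\pi^*\LL^M$ is regular on $R_{u,w}$ and vanishes exactly off the open Richardson variety. It descends to $\Pi$ and cuts out $\partial\Pi$. For standard monomials on Richardson varieties compare \cite{BL,LL}.

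Next let $X$ be a normal projective $\mathbf G\times\mathbf G$-equivariant embedding of $\mathbf G$, stratified by the $\mathbf B\times\mathbf B$-orbit closures. By \cite{HT} they are normal. They are compatibly split by \cite{HT} if $X$ is toroidal, and in general by pushing forward from a toroidal embedding. A power of $\LL$ is linearized. An eigenvector among the sections on $X_p$ which vanish on $\partial X_p$ has zero set exactly $\partial X_p$. For the wonderful compactification, standard monomial theories were constructed in \cite{CM,Ap}.

\subsection{A split stratification which is not normal}\label{sec:counter}

Assume that the characteristic is not $2$. Let $H$ be the hexagon with vertices $\pm(1,0),\pm(0,1),\pm(1,1)$. Let $Y$ be the toric variety of the pyramid
\[
P=\{(v,k)\mid v\in kH,\ 0\le k\le4\},
\]
with apex $o$. Its section ring has a basis $\chi^{(v,k,m)}$, where $(v,k)$ is a lattice point of $mP$. Define an involution $\sigma$ by $\chi^{(v,k,m)}\mapsto(-1)^k\chi^{(-v,k,m)}$, and put $X=Y/\sigma$.

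For each face $E$ choose a lattice point $u_E$ in its relative interior, compatibly with $v\mapsto-v$. For the three stable faces, namely $o$, $P$ and the base, take $v=0$ and $k=0,2,4$ respectively. The invariant sections $f_E=\chi^{(u_E,1)}+\sigma\chi^{(u_E,1)}$ have no common zero, so the polarization descends to $X$.

Let $X_E$ be the image of the orbit closure $Y_E$. If $E$ is stable, then $X_E=Y_E/\sigma$. Otherwise $Y_E\cap Y_{\sigma E}$ is empty or the reduced point $Y_o$, and $X_E\cong Y_E$. So all $X_E$ are normal, and together with the $f_E$ they form a Seshadri stratification. It is split, because the toric splitting commutes with $\sigma$ in odd characteristic.

Let $\C$ be a maximal chain $P>E_2>E_1>o$. Let $u$ be a lattice point in the interior of the cone spanned by the vectors $(u_E,1)$, $E\in\C$. Along $Y_{E_2}$, the monomial $\sigma\chi^u$ vanishes to higher order than $\chi^u$. Hence $\V_\C(\chi^u+\sigma\chi^u)$ is the coordinate vector of $u$ in the basis $(u_E,1)$. These points $u$ generate $\Z^4$. So $L_\C$ contains $a=\frac12(e_P+e_o)$, which corresponds to $(v,k,m)=(0,1,1)$.

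Suppose $\V(g)=a$ for a section $g$ on $X$. By \eqref{eq:root}, the function $g/\chi^{(0,1,1)}$ is a unit at the fixed point $Y_o$. But $\sigma$ changes its sign, which is impossible. Thus $a\notin\Gamma$. The stratification is not normal, although it has a standard monomial theory.

\begin{rem}
In this example every wall containing $P$ lies in two maximal chains. In odd characteristic, Lemma~\ref{lem:wall} therefore gives $i_{\C,W}=1$ for these walls, and Proposition~\ref{prop:LS}(1) gives the same for the others. By the proof of Theorem~\ref{thm:F2}, no choice of generators of the lines $G_b$ satisfies \eqref{eq:untwisted}. So here $G$ is a non-trivial twist of the fan algebra $\K[\Gamma]$, as a $\Gamma$-graded algebra. For this reason we have not used the identification of the two algebras in \cite[Theorem 11.1]{CFL}.
\end{rem}

\end{document}
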